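\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Regularity for Nonlinear Wave Equations with Radial Data in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $g,p,q\in C^\infty(\bR)$ with $g>0$, and write $\Box_g=\pt^2-g\Delta$ and $\pa=(\pt,\nabla)$. We study the Cauchy problem
\begin{equation}\label{qlw}
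\left\{\begin{array}{l}
\Box_{g(u)}u=p(u)u_t^2+q(u)|\nabla u|^2=:N(u,\pa u),\\
u(0)=u_0\in H^s,\quad u_t(0)=u_1\in H^{s-1}
\end{array}\right.
\end{equation}
on $\bR\times\bR^2$, for real radial data. For every choice of $g,p,q$, we find all exponents $s$ above the scaling exponent $s_c=1$ for which the problem is locally well-posed (LWP).

Without symmetry, Smith and Tataru \cite{ST} proved LWP for $s>7/4$. This is sharp in general by the work of Liu and Wang \cite{LW}, who also characterized the null condition for quadratic semilinear equations in terms of regularity.

For radial data, Wang and Fang \cite{WF} reached $s>3/2$. They proved LWP in the semilinear case $g\equiv1$. In the quasilinear case they proved existence, but not uniqueness or continuous dependence. They also conjectured that the optimal exponent for the radial semilinear problem in $\bR^n$ is $n/2$. Hidano, Jiang, Lee and Wang \cite{HJLW} obtained unconditional radial LWP for $n=2,3$ and $3/2<s<2$, when $g,p,q$ are constant. Wang \cite{W} treated the radial quasilinear problem for $n\ge3$, down to the scaling exponent, and suggested that the semilinear threshold for $n=2$ should be $3/2$. To our knowledge, for $n=2$ both quasilinear well-posedness and the sharpness of $3/2$ have remained open.

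Let $\cH^s$ and $\cB$ be the radial subspaces of $H^s\times H^{s-1}$ and $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$, so that $\cH^s\subset\cB\subset\cH^{3/2}$ for $s>3/2$. Put $u[t]=(u(t),u_t(t))$. All solutions in this paper are radial. Data and solutions are called \emph{smooth} if they lie in every $\cH^s$. We say that \eqref{qlw} is \emph{LWP in $\cH^s$} if each point of $\cH^s$ has a neighborhood $V$ and a time $T>0$ such that smooth data in $V$ have smooth solutions on $[-T,T]$, and the solution map extends to a continuous map $V\to C([-T,T];\cH^s)$.

\begin{thm}[Optimal Regularity]\label{thm-main}
Let $s>1$.
\begin{enumerate}
\item If $pg+q\not\equiv0$, then \eqref{qlw} is LWP in $\cH^s$ if and only if $s>3/2$.
\item If $pg+q\equiv0$ and $g$ is not constant, then \eqref{qlw} is LWP in $\cH^s$ if and only if $s\ge3/2$.
\item If $pg+q\equiv0$ and $g$ is constant, then \eqref{qlw} is LWP in $\cH^s$.
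\end{enumerate}
\end{thm}

The third case is the classical null form, which is linearized by Nirenberg's transformation; it is included for completeness. By the first case, the conjecture of \cite{WF} fails for every other semilinear equation \eqref{qlw}. The second case contains $u_{tt}=c(u)^2\Delta u$, studied in three dimensions by Lindblad \cite{L}. This equation is well-posed at the endpoint $s=3/2$, although $\pa u$ need not lie in $L^1_tL^\infty_x$ there, even for free waves.

Theorem \ref{thm-main} follows from three more precise results.

\begin{thm}[Radial LWP]\label{thm-lwp}
Let $\cV=\cB$. If $pg+q\equiv0$, one may also take $\cV=\cH^{3/2}$. For each $R>0$ there is $T>0$ such that data with $\|u[0]\|_{\cV}<R$ have a solution with $u[\cdot]\in C([-T,T];\cV)$, which depends continuously on the data. If the data also lie in $\cH^s$, $s>3/2$, then $u[\cdot]\in C([-T,T];\cH^s)$, with continuous dependence in this topology. For $R\le1$ one can take $T\gtrsim R^{-2}$.
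\end{thm}

\begin{thm}[Uniqueness and Weak Stability]\label{thm-stab}
Let $g,p,q$ be arbitrary. If $u,v$ are distributional solutions on $[0,T]$ with $\|u[t]\|_{\cH^{3/2}},\|v[t]\|_{\cH^{3/2}}\le R$, then
$$\|u[t]-v[t]\|_{\cH^{1/2}}\le C\|u[0]-v[0]\|_{\cH^{1/2}}^{\theta},\qquad 0\le t\le T,$$
with $C,\theta>0$ depending on $R,T$. In particular, uniqueness holds unconditionally in $L^\infty_t\cH^{3/2}$.
\end{thm}

Let $\cO_{3/2}$ be the set of data in $\cH^{3/2}$ for which $u_0$ takes a value where $pg+q\ne0$. For $1<s<3/2$, let $\cO_s$ be the set of data in $\cH^s$ for which $u_0$ takes a value where $pg+q\neq0$ or $g'\ne0$. These sets are open.

\begin{thm}[Norm Inflation and Nonexistence]\label{thm-ill}
Let $1<s\le3/2$ and $(u_0,u_1)\in\cO_s$. There are smooth solutions $u^n$ on $[0,t_n]$ such that
$$t_n\to0,\qquad u^n[0]\to(u_0,u_1)\ \text{ in }\cH^s,\qquad \|u^n[t_n]\|_{\cH^s}\to\infty .$$
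Moreover, the data in a dense $G_\delta$ subset of $\cO_{3/2}$ have no solution in $L^\infty([0,T];\cH^{3/2})$ for any $T>0$.
\end{thm}

The main step toward Theorem \ref{thm-lwp} is an energy estimate for the norms
$$\|(f_0,f_1)\|_\om^2=\int\om(\langle\xi\rangle)\big(\langle\xi\rangle^3|\hat f_0|^2+\langle\xi\rangle|\hat f_1|^2\big)\,d\xi .$$
The weight $\om(\la)=\la^{2s-3}$ gives the norm of $\cH^s$.

\begin{thm}[Energy Estimate]\label{thm-en}
Let $k\ge2$ be an integer, and let $\om>0$ be locally Lipschitz on $[1,\infty)$ with $-\frac12\le\la\om'/\om\le k$. Let $u$ be a smooth solution on $[0,T]$ with $|u|\le M_0$. Suppose that on $[0,T]$ either
\begin{itemize}
\item[\rm(i)] $\|u[t]\|_{\cB}\le R$, or
\item[\rm(ii)] $p=q=0$, $\|u[t]\|_{\cH^{3/2}}\le R$, and $|\la\om'|\le2\om/\ln(e\la)$.
\end{itemize}
Then $\|u[t]\|_\om\le C_0e^{Ct}\|u[0]\|_\om$, where $C_0=C_0(k,M_0)$ and $C=C(k,M_0,R)$.
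\end{thm}

The strategy of combining a Morawetz estimate with radial Sobolev inequalities is taken from \cite{HJLW,W}. To carry it out in the plane we use multipliers that depend on the frequency, as in Metcalfe and Tataru \cite{MT}. Case (ii) needs a new ingredient. The error terms at frequency $\la$ lose a factor $(\ln\la)^{1/2}$, but we show that they are total derivatives in $t$ and in $\la$. The former are removed by modifying the energy, in the spirit of \cite{HITW}, and the latter integrate away exactly when $s=3/2$. This cancellation was suggested by the invariance of $\dot H^{1/2}$ under quasisymmetric maps in one dimension (see \cite{NS}). Theorem \ref{thm-stab} uses a logarithmic argument of Yudovich type.

Theorem \ref{thm-ill} uses short pulses and the method of characteristics, as in John \cite{J} and Glassey, Hunter and Zheng \cite{GHZ}. Related ill-posedness results for the Camassa--Holm and Hunter--Saxton equations are in \cite{GLMY,GH}. We do not consider $s\le1$, where $u$ may be unbounded.

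We now fix notation. Let $r=|x|$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\|f\|=\|f\|_{L^2(\bR^2)}$, and
$$\|f\|_X=\|r^{-1/4}f\|,\qquad \|f\|_Y=\|r^{1/4}f\|,\qquad \|f\|_Z=\|r^{1/2}f\|_{L^\infty}.$$
Thus $X$ and $Y$ are dual, and $\|f\phi\|_Y\le\|f\|_Z\|\phi\|_X$. Fix a radial $\chi\in C_c^\infty(|\xi|<2)$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. For real $\la>0$ put
$$S_\la=\chi(D_x/\la),\qquad P_\la=S_\la-S_{\la/2},\qquad \tilde P_\la=S_{4\la}-S_{\la/8}.$$
The letters $\mu,\nu$ range over $1,2,4,\dots$. We put $Q_1=S_1$ and $Q_\nu=P_\nu$ for $\nu\ge2$, so that $\|f\|_{\cB}=\sum_\nu\|Q_\nu f\|_{\cH^{3/2}}$. All constants may depend on $g,p,q$.

The following classical facts will be used freely (see \cite{HKM} and \cite[Chapters 2 and 9]{BCD}). Smooth data have a unique local smooth solution. It has finite speed of propagation, and it continues as long as $u$ and $\pa u$ stay bounded. For $s>1$ and $|b|\le s$ we have $H^s\cdot H^b\subset H^b$. For $s>1$ and $F\in C^\infty$, the map $u\mapsto F(u)-F(0)$ is continuous on $H^s$ and bounded on bounded sets.

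In Section \ref{sec-lwp} we reduce Theorems \ref{thm-main} and \ref{thm-lwp} to the other three theorems. In Section \ref{sec-en} we reduce Theorem \ref{thm-en} to two propositions, which are proved in Sections \ref{sec-mor} and \ref{sec-para}. Theorem \ref{thm-stab} is proved in Section \ref{sec-stab}, and Theorem \ref{thm-ill} in Section \ref{sec-ill}.

\section{LWP for the Quasilinear Wave Equation}\label{sec-lwp}

In this section we assume Theorems \ref{thm-stab}--\ref{thm-en}. By time reversal it suffices to consider $t\ge0$. We first prove Theorem \ref{thm-lwp} in two settings: (i) $\cV=\cB$; (ii) $\cV=\cH^{3/2}$ and $p=q=0$.

\subsection{Uniform Bounds for Smooth Data}

Let $u$ be a smooth solution with $|u|\le M_0$ and $\|u[t]\|_{\cV}\le R'$. Then
\begin{equation}\label{Vbound}
\|u[t]\|_{\cV}\le C_1(M_0)e^{C(M_0,R')t}\|u[0]\|_{\cV},\qquad C_1\ge1 .
\end{equation}
In setting (ii) this is Theorem \ref{thm-en} with $\om=1$. In setting (i), the weight $\om(\la)=\min(\la/\mu,\mu/\la)^{1/2}$ gives
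\begin{equation}\label{env}
\|Q_\mu u[t]\|_{\cH^{3/2}}\lesssim C_0e^{Ct}\sum_\nu\min(\nu/\mu,\mu/\nu)^{1/4}\|Q_\nu u[0]\|_{\cH^{3/2}},
\end{equation}
and we sum over $\mu$.

Given $R$, choose $M_0$ so that $\|u[0]\|_{\cV}<R$ implies $|u_0|\le M_0-1$, and set $R'=4C_1(M_0)R$. While $\|u[t]\|_{\cV}\le R'$, interpolation between $H^{1/2}$ and $H^{3/2}$ gives
\begin{equation}\label{Linf}
\|u(t)-u_0\|_{L^\infty}\lesssim\|u(t)-u_0\|_{H^{5/4}}\lesssim R't^{1/4}.
\end{equation}
So for $t\le T=T(R)$ the bounds $M_0$ and $R'$ improve to $M_0-\frac12$ and $R'/2$. By continuity they hold for $t\le T$, as long as the smooth solution exists.

In setting (ii), apply Theorem \ref{thm-en} again with $\om=\ln^2(e\la)$. For this weight $\|\cdot\|_{\cB}\lesssim\|\cdot\|_\om\lesssim\|\cdot\|_{\cH^s}$ for any $s>3/2$. Hence $\|u[t]\|_{\cB}$ is bounded in terms of $R$ and $\|u[0]\|_{\cH^s}$. In both settings, case (i) of Theorem \ref{thm-en} now bounds every Sobolev norm of $u$. Thus $u$ exists and is smooth on $[0,T]$.

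\subsection{Passage to Rough Data}

Let $\mathcal W$ be $\cV$ or $\cH^s$, $s>3/2$. Let $u^n[0]$ be smooth, with $\|u^n[0]\|_{\cV}<R$, and convergent in $\mathcal W$. By Theorem \ref{thm-stab}, $u^n[\cdot]$ is Cauchy in $C([0,T];\cH^{1/2})$. We claim that
\begin{equation}\label{tail}
\lim_{\mu\to\infty}\ \sup_{n,t}\|(1-S_\mu)u^n[t]\|_{\mathcal W}=0 .
\end{equation}
For $\mathcal W=\cB$ this follows from \eqref{env}, since the sequences $(\|Q_\nu u^n[0]\|_{\cH^{3/2}})_\nu$ form a precompact subset of $\ell^1$. For $\mathcal W=\cH^s$, including $s=3/2$ in setting (ii), take
$$\om_\mu(\la)=\la^{2s-3}\min\big(1,\ln(e\la)/\ln(e\mu)\big).$$
Theorem \ref{thm-en} gives $\|(1-S_\mu)u^n[t]\|_{\cH^s}\lesssim\|u^n[0]\|_{\om_\mu}$, uniformly in $\mu$ and $n$. As $\mu\to\infty$, the norm $\|\cdot\|_{\om_\mu}$ tends to zero uniformly on compact subsets of $\cH^s$. This proves \eqref{tail}.

It follows that $u^n[\cdot]$ is Cauchy in $C([0,T];\mathcal W)$. Since the sequence was arbitrary, the solution map extends continuously from the dense set of smooth data. The limits solve \eqref{qlw}.

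\subsection{The Case $pg+q\equiv0$}

Here $N=p(u)(u_t^2-g(u)|\nabla u|^2)$. Consider a bounded set of data in $\cH^s$, $s>1$, on which $|u_0|\le M_0-1$. Cut off $p$ outside $[-M_0,M_0]$ so that it has compact support, keeping $q=-pg$. Then the solution of
$$\Phi''+p\Phi'=0,\qquad\Phi(0)=0,\quad\Phi'(0)=1$$
is a diffeomorphism of $\bR$, and $v=\Phi(u)$ turns the equation into
$$v_{tt}=g(\Phi^{-1}(v))\Delta v .$$
The map $u[t]\mapsto v[t]$ is a homeomorphism of each $\cH^s$, $s>1$, and it and its inverse preserve bounded sets. For $s=3/2$, setting (ii) applies to $v$. If $g$ is constant, then $v$ is a free wave and any $s>1$ is allowed. In both cases, interpolation as in \eqref{Linf} shows that $|u|\le M_0$ for a uniform time, during which the cutoff has no effect.

Finally, let $R\le1$ and $b=R^{-2}$. The solution $u(bt,bx)$ has data of norm $\lesssim b^{1/2}R=1$ in $\cV$, which gives $T\gtrsim R^{-2}$. This completes the proof of Theorem \ref{thm-lwp} and of the positive statements in Theorem \ref{thm-main}. In each remaining case of Theorem \ref{thm-main} the set $\cO_s$ is nonempty, and Theorem \ref{thm-ill} rules out LWP.

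\section{Energy Estimate}\label{sec-en}

We begin with some elementary weighted inequalities.

\begin{lem}\label{lem-w}
{\rm(a)} If $|\Psi|\lesssim\langle x\rangle^{-4}$, then convolution with $\Psi_\la=\la^2\Psi(\la\,\cdot)$ is bounded on $X$, $Y$, $Z$ and $L^2((r^2+d^2)^{-1/4}dx)$, uniformly in $\la,d>0$.

{\rm(b)} If $f$ (possibly vector valued) has Fourier support in $|\xi|\lesssim\la$, then
$$\|f\|_X\lesssim\|(r+\la^{-1})^{-1/4}f\|\le\la^{1/4}\|f\|,\qquad |f|\lesssim(r+\la^{-1})^{-1/2}\|f\|_Z .$$

{\rm(c)} If in addition $|f|$ is radial, then
$$\|f\|_Z\lesssim\la^{1/2}\|f\|,\qquad\|r^{1/4}f\|_{L^\infty}\lesssim\la^{1/2}\|f\|_X .$$
\end{lem}

\begin{proof}
We have $|\Psi_\la|*r^{-1/2}\lesssim(r+\la^{-1})^{-1/2}$ and $|\Psi_\la*f|^2\lesssim|\Psi_\la|*|f|^2$. Since $(r^2+d^2)^{-1/4}\simeq\min(r^{-1/2},d^{-1/2})$, these give (a), using duality for $Y$. They also give (b), on writing $f=\Psi_\la*f$ with a suitable Schwartz function $\Psi$. For (c), use Strauss' argument
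$$r^{b}|f|^2(r)\le2\int_r^\infty y^{b}|f||\nabla f|\,dy,\qquad b=1,\tfrac12,$$
followed by Cauchy--Schwarz and (a).
\end{proof}

Let $u$ be a solution with $|u|\le M_0$ and $\|u[t]\|_{\cH^{3/2}}\le R$. Until the end of Section \ref{sec-stab}, implicit constants may depend on $k,M_0,R$ unless we say otherwise. They never depend on the parameter $\kappa$ introduced below. Put
$$\gamma=g(u),\qquad a=S_{\la/16}\gamma .$$
By the equation and $H^{1/2}\subset L^4$, we have
$$\|\gamma-g(0)\|_{H^{3/2}}+\|\pa\gamma\|_{H^{1/2}}+\|\pa^2\gamma\|_{H^{-1/2}}\lesssim1 .$$
In particular $\|a-\gamma\|_{L^\infty}\lesssim\la^{-1/2}$. So there are $M=M(M_0)$ and a dyadic $\la_0\ge64$ such that $c=\sqrt a$ satisfies $M^{-1}\le c\le M$ for $\la\ge\la_0$. For such $\la$, Bernstein's inequality and Lemma \ref{lem-w}(c), applied to dyadic pieces, give
\begin{equation}\label{coef}
\begin{gathered}
\|\pa a\|_{L^\infty}\lesssim\la^{1/2},\qquad\|\pa a\|_Z\lesssim(\ln\la)^{1/2},\qquad\|\pa^2a\|_Z\lesssim\la,\\
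\|\la\pa_\la a\|_{L^\infty}\lesssim\la^{-1/2},\qquad\|\la\pa_\la\nabla a\|_Z\lesssim1 .
\end{gathered}
\end{equation}
By the chain rule, $c$ satisfies the same bounds. The constants do not change if $\la_0$ is increased. In case (i) of Theorem \ref{thm-en}, Lemma \ref{lem-w} also gives
\begin{equation}\label{coefB}
\|\pa u\|_Z+\|\pa a\|_Z\lesssim1 .
\end{equation}

For $K,\kappa\ge1$ define
$$\rho=(r^2+K^2\la^{-2})^{1/2},\qquad h=\frac{\kappa}{\rho^{1/2}+\kappa\rho},\qquad m=rh .$$
Since $h\le1/\rho$, $|\pa_\rho h|\le h/\rho$ and $|\la\pa_\la\rho|\le K/\la$, we have
\begin{equation}\label{mult}
0\le m\le1,\qquad h\le\min(\la,r^{-1}),\qquad|\la\pa_\la m|\le K(\la r)^{-1}.
\end{equation}

\begin{prop}[Morawetz estimate]\label{prop-mor}
There are $K\ge1$ and $\ep_0,\ep_1>0$, depending only on $M$, such that the following holds for $\la\ge\la_0$ and $\kappa\ge1$. Let $U\in W^{2,\infty}_tL^2_x$ be real and radial, with Fourier support in $\la/2\le|\xi|\le2\la$. Put $F=\Box_aU$ and
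$$E_\la[U]=\frac12\int(c^{-1}U_t^2+cU_r^2)\,dx+\ep_0\int U_t\big(mU_r+\tfrac12hU\big)\,dx .$$
Then, with constants depending only on $M$, we have $E_\la[U]\simeq\|\pa U\|^2$ and
\begin{equation}\label{mor}
\frac{d}{dt}E_\la[U]+\ep_1\kappa\|\pa U\|_X^2\le C\kappa^2\|\pa U\|^2+I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int(c^{-1}U_t+\ep_0mU_r)\big(F-\tfrac12a_rU_r\big)\,dx,\qquad
I_2=\frac{\ep_0}2\int hU(F-a_rU_r)\,dx,\\
I_3=-\int\ell\,(U_t^2-aU_r^2)\,dx,\qquad \ell=\frac{c_t}{2a}.
\end{gather*}
Moreover,
\begin{equation}\label{crude}
|I_1|+|I_2|+|I_3|\lesssim\|F\|_Y\|\pa U\|_X+\|\pa a\|_Z\|\pa U\|_X^2 .
\end{equation}
\end{prop}

Now let $u$ be as in Theorem \ref{thm-en}. For real $\la\ge\la_0$ put
$$U=P_\la u,\qquad W=\la\pa_\la U,\qquad F=\Box_aU,$$
$$d_\nu=\nu\|Q_\nu u\|_X+\|Q_\nu u_t\|_X,\qquad D_\la=\sum_\nu\min(1,\nu/\la)^kd_\nu .$$
By Lemma \ref{lem-w}(a),
\begin{equation}\label{UW}
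\la\|U\|_X+\|\pa U\|_X+\la\|W\|_X+\|\pa W\|_X+\la\|\tilde P_\la u\|_X\lesssim D_\la .
\end{equation}

\begin{prop}[Equation at frequency $\la$]\label{prop-para}
In case {\rm(i)} we have $\|F\|_Y\lesssim D_\la$. In case {\rm(ii)} we have $F=-a_rW_r+G$ with $\|G\|_Y\lesssim D_\la$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-en}]
Set
$$\bE=\|S_{2\la_0}u[t]\|_\om^2+\int_{\la_0}^\infty E_\la[U]\,\om\,d\la,\qquad
\bD=\int_{\la_0}^\infty\|\pa U\|_X^2\,\om\,d\la .$$
Since $u$ is smooth, all integrands here and below decay rapidly in $\la$. By Plancherel's theorem, $\bE\simeq\|u[t]\|_\om^2$ with constants that depend only on $k$ and $M$, and not on $\la_0$, $R$ or $\kappa$.

We have $u_{tt}=\operatorname{div}(\gamma\nabla u)+O(|\pa u|^2)$, so $\|u_{tt}\|_{H^{-2}}\lesssim\|\pa u\|\lesssim\om(1)^{-1/2}\|u[t]\|_\om$. Hence the first term of $\bE$ has time derivative $O(\bE)$.

Next we show that
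\begin{equation}\label{schur}
\int_{\la_0}^\infty D_\la^2\,\om\,d\la\lesssim\sum_\nu\nu\,\om(\nu)d_\nu^2\lesssim\bE+\bD .
\end{equation}
The first inequality is Schur's test, because
$$\Big(\frac{\la\om(\la)}{\nu\om(\nu)}\Big)^{1/2}\min(1,\nu/\la)^k\le\min(\la/\nu,\nu/\la)^{1/4}.$$
For the second, the terms with $\nu<4\la_0$ are $O(\bE)$ by Lemma \ref{lem-w}(b). For $\nu\ge4\la_0$ and $1\le b\le2$ we have $P_\nu=P_\nu\sum_{j=-2}^1P_{2^jb\nu}$. Averaging in $b$ gives $\nu d_\nu^2\lesssim\int_{\nu/4}^{4\nu}\|\pa U\|_X^2\,d\la$, and \eqref{schur} follows.

\medskip\noindent\emph{Case {\rm(i)}.} By \eqref{coefB}, \eqref{crude} and Proposition \ref{prop-para}, each $I_j$ is $O(D_\la^2)$. Integrating \eqref{mor} against $\om\,d\la$ gives
\begin{equation}\label{close}
\bE'+\ep_1\kappa\bD\le C\kappa^2\bE+C\bD .
\end{equation}
Choose $\kappa\ge C/\ep_1$ and apply Gronwall's inequality.

\medskip\noindent\emph{Case {\rm(ii)}.} Since $a_r/r$ is an eigenvalue of $\nabla^2a$, we have $\|a_r/r\|_Z\lesssim\la$. With \eqref{coef} and \eqref{mult} this gives
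\begin{equation}\label{gain}
\|ha_r\|_Z\lesssim\la,\qquad\|\la\pa_\la(ma_r)\|_Z+\|\la\pa_\la c_r\|_Z\lesssim1 .
\end{equation}
Therefore, by \eqref{UW},
$$I_2=\frac{\ep_0}{2}\int hU\big(G-a_r(W_r+U_r)\big)\,dx=O(D_\la^2).$$

In $I_1$ we have $F-\frac12a_rU_r=G-a_r(W_r+\frac12U_r)$, and $G$ contributes $O(D_\la^2)$. For the rest we use $a_r/c=2c_r$ and the identities
\begin{align*}
2U_r(W_r+\tfrac12U_r)&=\pa_\la(\la U_r^2),\\
2U_t(W_r+\tfrac12U_r)&=\pa_\la(\la U_tU_r)+\pa_r(WU_t)-\pt(WU_r).
\end{align*}
Define
$$\Pi_\la=\int\big(c_rU_tU_r+\tfrac12\ep_0ma_rU_r^2\big)\,dx,\qquad\text{so that}\quad|\Pi_\la|\lesssim(\ln\la)^{1/2}\|\pa U\|_X^2 .$$
By \eqref{gain}, the terms of $\pa_\la(\la\Pi_\la)$ in which $\pa_\la$ falls on $c_r$ or $ma_r$ are $O(D_\la^2)$. Hence
$$I_1=-\pa_\la(\la\Pi_\la)+\frac d{dt}\int c_rWU_r\,dx+\int W(U_t\Delta c-c_{tr}U_r)\,dx+O(D_\la^2).$$
The last integral is also $O(D_\la^2)$, since $\|\pa^2c\|_Z\lesssim\la$.

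For $I_3$, the equation $\Box_aU=F$ gives
$$I_3=-\frac d{dt}\int\ell UU_t\,dx+\int U\big(\ell_tU_t-\tfrac12c_{tr}U_r+\ell F\big)\,dx .$$
Here $\|\ell_t\|_Z\lesssim\la$, $\|\ell\|_{L^\infty}\lesssim\la^{1/2}$ and $\|F\|_Y\lesssim(\ln\la)^{1/2}D_\la$. So the last integral is $O(D_\la^2)$.

We conclude that the modified energy
$$\tilde E_\la=E_\la[U]+\int(\ell UU_t-c_rWU_r)\,dx$$
satisfies
\begin{equation}\label{mod}
\frac d{dt}\tilde E_\la+\ep_1\kappa\|\pa U\|_X^2\le C\kappa^2\|\pa U\|^2+CD_\la^2-\pa_\la(\la\Pi_\la).
\end{equation}
Define $\tilde\bE$ as $\bE$, with $\tilde E_\la$ in place of $E_\la[U]$. We have $|\tilde E_\la-E_\la[U]|\lesssim\la^{-1/2}\|\pa\tilde P_\la u\|^2$, so $|\tilde\bE-\bE|\le C\la_0^{-1/2}\bE$ with $C$ independent of $\la_0$. Fix $\la_0$ so large that this is at most $\bE/2$. Finally,
$$-\int_{\la_0}^\infty\pa_\la(\la\Pi_\la)\,\om\,d\la=\la_0\om(\la_0)\Pi_{\la_0}+\int_{\la_0}^\infty\la\om'\,\Pi_\la\,d\la=O(\bE+\bD),$$
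by Lemma \ref{lem-w}(b) and the assumption $|\la\om'|\le2\om/\ln(e\la)$. Thus \eqref{mod} gives \eqref{close} for $\tilde\bE$, and we finish as in case (i).
\end{proof}

\section{Morawetz Estimate at a Single Frequency}\label{sec-mor}

\begin{proof}[Proof of Proposition \ref{prop-mor}]
By \eqref{mult} and $\la\|U\|\le2\|U_r\|$, the second integral in $E_\la[U]$ is at most $\|\pa U\|^2$ in absolute value. So $\ep_0=1/(4M)$ gives $E_\la[U]\simeq\|\pa U\|^2$. Estimate \eqref{crude} follows from \eqref{mult} and $\la\|U\|_X\lesssim\|U_r\|_X$.

We substitute $U_{tt}=a(U_{rr}+U_r/r)+F$ and integrate by parts. There are no terms at the origin, since $m\pa_r=h\,x\cdot\nabla$ is a smooth vector field. We obtain
$$\frac d{dt}\,\frac12\int(c^{-1}U_t^2+cU_r^2)\,dx=\int c^{-1}U_t\big(F-\tfrac12a_rU_r\big)\,dx+I_3$$
and
\begin{multline*}
\frac d{dt}\int U_t\big(mU_r+\tfrac12hU\big)\,dx=\int F\big(mU_r+\tfrac12hU\big)\,dx\\
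-\frac12\int\big(m_r(U_t^2+aU_r^2)+ma_rU_r^2+(ah)_rUU_r\big)\,dx .
\end{multline*}
Therefore
\begin{equation}\label{ident}
\frac d{dt}E_\la[U]+\frac{\ep_0}2\int\big(m_r(U_t^2+aU_r^2)+ah_rUU_r\big)\,dx=I_1+I_2+I_3 .
\end{equation}

Direct computation gives $-\rho\,\pa_\rho h=\frac12(h+\rho h^2)$ and $\kappa\rho^{-1/2}-\kappa^2\le h\le\kappa\rho^{-1/2}$. Hence
$$m_r\ge h+\rho\,\pa_\rho h\ge\frac\kappa2\rho^{-1/2}-\kappa^2,\qquad|h_r|\le\frac h\rho\le\frac{\kappa\la}K\rho^{-1/2}.$$
By Lemma \ref{lem-w}(a), $\la\|\rho^{-1/4}U\|\le C_*\|\rho^{-1/4}U_r\|$ with $C_*$ independent of $K$. So the integral in \eqref{ident} is at least
$$\kappa\Big(\frac1{2M^2}-\frac{C_*M^2}K\Big)\|\rho^{-1/4}\pa U\|^2-M^2\kappa^2\|\pa U\|^2 .$$
Fix $K\ge4C_*M^4$. Since $\rho\le K(r+\la^{-1})$, Lemma \ref{lem-w}(b) gives $\|\pa U\|_X\lesssim\|\rho^{-1/4}\pa U\|$. This proves \eqref{mor}.
\end{proof}

\section{Commutator and Composition Estimates}\label{sec-para}

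\begin{lem}\label{lem-com}
For $f\in L^2$ we have
\begin{align}
\|[P_\la,a]\Delta f\|_Y&\lesssim\la\|\nabla a\|_Z\|\tilde P_\la f\|_X,\label{com1}\\
\|[P_\la,a]\Delta f+\nabla a\cdot\nabla(\la\pa_\la P_\la f)\|_Y&\lesssim\|\nabla^2a\|_Z\|\tilde P_\la f\|_X .\label{com2}
\end{align}
\end{lem}

\begin{proof}
Since $a$ has Fourier support in $|\xi|\le\la/8$, we may replace $f$ by $\tilde P_\la f$. If $\Psi_\la$ is the kernel of $P_\la$, then
$$[P_\la,a]\Delta f(x)=\int\Psi_\la(z)\big(a(x-z)-a(x)\big)\Delta f(x-z)\,dz .$$
By Lemma \ref{lem-w}(b), for $j=1,2$ and $0\le b\le1$,
$$|\nabla^ja(x-bz)|\lesssim\langle\la z\rangle^{1/2}|x|^{-1/2}\|\nabla^ja\|_Z .$$
The mean value theorem and Lemma \ref{lem-w}(a) now give \eqref{com1}. In the same way, the remainder in the first order Taylor expansion of $a$ is bounded by the right side of \eqref{com2}. The linear term is $-\nabla a\cdot\big((z\Psi_\la)*\Delta f\big)$. As $\hat\Psi_\la$ is a function of $|\xi|/\la$, we have $-i|\xi|^2\nabla_\xi\hat\Psi_\la=i\xi\,\la\pa_\la\hat\Psi_\la$. That is, $(z\Psi_\la)*\Delta f=\nabla(\la\pa_\la P_\la f)$.
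\end{proof}

We will also use the decomposition
\begin{equation}\label{high}
P_\la\big((\gamma-a)\Delta f\big)=\sum_{\mu\ge\la/32}P_\la\big(\gamma_\mu\,\Delta S_{128\mu}f\big),\qquad\gamma_\mu=(1-S_{\la/16})P_\mu\gamma,
\end{equation}
which follows by inspecting Fourier supports.

\begin{proof}[Proof of Proposition \ref{prop-para}]
We have
$$F=[P_\la,a]\Delta u+P_\la\big((\gamma-a)\Delta u\big)+P_\la N .$$
The first term is handled by \eqref{com1} and \eqref{coefB} in case (i), and by \eqref{com2} and \eqref{coef} in case (ii).

For the other terms we use Meyer's telescoping argument, together with the bound $\|P_\la f\|_X\lesssim\la^{-j}\|\nabla^jf\|_X$ and its analogue in $Y$. Put $v=S_\nu u-bQ_\nu u$, $0\le b\le1$. Then $\|\nabla^jv\|_{L^\infty}\lesssim\nu^j$ and $\|\nabla^j\pa v\|_{L^\infty}\lesssim\nu^{j+1}$ for $j\le k+1$. From
$$\gamma-g(0)=\sum_\nu Q_\nu u\int_0^1g'(v)\,db$$
we get $\|P_\mu\gamma\|_X\lesssim\sum_\nu\min(1,\nu/\mu)^{k+1}\nu^{-1}d_\nu$. Also $\|\Delta S_{128\mu}u\|_Z\lesssim\mu$ by Lemma \ref{lem-w}(c). So \eqref{high} gives
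$$\big\|P_\la\big((\gamma-a)\Delta u\big)\big\|_Y\lesssim\sum_\nu d_\nu\sum_{\mu\ge\la/32}\min\big(\mu/\nu,(\nu/\mu)^k\big)\lesssim D_\la .$$

The term $N$ occurs only in case (i). Write $N=\sum_\nu(n_\nu\cdot\pa Q_\nu u+\tilde n_\nu Q_\nu u)$, where $n_\nu$ and $\tilde n_\nu$ are the averages over $b$ of the partial derivatives of $N$ at $(v,\pa v)$. Their integrands are respectively linear and quadratic in $\pa v$. By \eqref{coefB} we have $\|\nabla^j\pa v\|_Z\lesssim\nu^j$, and therefore
$$\|\nabla^jn_\nu\|_Z\lesssim\nu^j,\qquad\|\nabla^j\tilde n_\nu\|_Z\lesssim\nu^{j+1}.$$
Hence $\|P_\la N\|_Y\lesssim\sum_\nu\min(1,\nu/\la)^kd_\nu=D_\la$.
\end{proof}

\section{Uniqueness and Weak Stability}\label{sec-stab}

In this section $\la$ and $\Lambda$ are dyadic, $\la_0\le\la\le\Lambda$, and $L=\ln\Lambda$. Put $\|f\|_{X^\sigma}^2=\sum_\nu\nu^{2\sigma}\|Q_\nu f\|_X^2$.

\begin{lem}\label{lem-prod}
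Let $f,\phi$ be radial functions, or radial vector fields with $f\phi$ their scalar product. Then
$$\sum_{\la_0\le\la\le\Lambda}\la^{-1}\|P_\la(f\phi)\|_Y^2\lesssim L\,\min\big(\|f\|_{H^{1/2}}\|\phi\|_{X^{-1/2}},\ \|f\|_{X^{1/2}}\|\phi\|_{H^{-1/2}}\big)^2 .$$
\end{lem}

\begin{proof}
Write $f_\mu=Q_\mu f$ and $\phi_\nu=Q_\nu\phi$. For a radial test function $\psi$, the integral $\int f_\mu\phi_\nu P_\la\psi\,dx$ is bounded by each of
\begin{gather*}
\|f_\mu\|_Z\|\phi_\nu\|_X\|P_\la\psi\|_X,\qquad\|f_\mu\|\,\|r^{1/4}\phi_\nu\|_{L^\infty}\|P_\la\psi\|_X,\\
\|f_\mu\|\,\|\phi_\nu\|_X\|r^{1/4}P_\la\psi\|_{L^\infty}.
\end{gather*}
So Lemma \ref{lem-w}(c) gives
\begin{equation}\label{tri}
\|P_\la(f_\mu\phi_\nu)\|_Y\lesssim\min(\la,\mu,\nu)^{1/2}\|f_\mu\|\,\|\phi_\nu\|_X,
\end{equation}
and the same holds with the two norms exchanged. In either case let $x_\mu$ be the norm of $\mu^{1/2}f_\mu$ and $y_\nu$ the norm of $\nu^{-1/2}\phi_\nu$. The three types of frequency interaction give
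$$\la^{-1/2}\|P_\la(f\phi)\|_Y\lesssim\sum_{\mu\lesssim\nu\sim\la}x_\mu y_\nu+\sum_{\nu\lesssim\mu\sim\la}\frac\nu\la x_\mu y_\nu+\sum_{\la\lesssim\mu\sim\nu}x_\mu y_\nu .$$
The first sum is $\lesssim L^{1/2}\|x\|_{\ell^2}\sum_{\nu\sim\la}y_\nu$. The other two are $\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}$, and there are $O(L)$ values of $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
The equation gives $u_{tt},v_{tt}\in L^\infty_tH^{-1/2}$, so the energies below are Lipschitz in $t$. The difference $w=u-v$ solves
\begin{equation}\label{diff}
w_{tt}=\gamma\Delta w+B\cdot\pa w+Vw,
\end{equation}
where
$$B=\big(p(u)(u_t+v_t),\,q(u)\nabla(u+v)\big),\qquad V=g^\sharp\Delta v+p^\sharp v_t^2+q^\sharp|\nabla v|^2,$$
and $g^\sharp=\int_0^1g'(v+bw)\,db$, with $p^\sharp,q^\sharp$ defined likewise. Thus $\|B\|_{H^{1/2}}+\|V\|_{H^{-1/2}}\lesssim1$. Testing \eqref{diff} against $H^{3/2}$ gives
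\begin{equation}\label{lowdiff}
\|w_{tt}\|_{H^{-3/2}}\lesssim\|w[t]\|_{\cH^{1/2}}.
\end{equation}

Let $\mathcal D=\|w\|_{X^{1/2}}+\|w_t\|_{X^{-1/2}}$, which is finite by Lemma \ref{lem-w}(b). We have
$$F_\la:=\Box_aP_\la w=[P_\la,a]\Delta w+P_\la\big((\gamma-a)\Delta w\big)+P_\la(B\cdot\pa w+Vw),$$
and we claim that
\begin{equation}\label{Fdiff}
\sum_{\la_0\le\la\le\Lambda}\la^{-1}\|F_\la\|_Y^2\lesssim L\mathcal D^2 .
\end{equation}
For the commutator this follows from \eqref{com1} and \eqref{coef}. For the last term it is Lemma \ref{lem-prod}. For the middle term, \eqref{high} and \eqref{tri} give
$$\la^{-1/2}\big\|P_\la\big((\gamma-a)\Delta w\big)\big\|_Y\lesssim\sum_{\nu\lesssim\mu}\Big(\frac\nu\mu\Big)^{3/2}\big(\mu^{3/2}\|P_\mu\gamma\|\big)\big(\nu^{1/2}\|Q_\nu w\|_X\big)\lesssim\mathcal D .$$
This proves \eqref{Fdiff}.

Now put
\begin{gather*}
\bE=\Lambda^{-1}+\|S_{\la_0}w[t]\|_{\cH^{1/2}}^2+\sum_{\la_0\le\la\le\Lambda}\la^{-1}E_\la[P_\la w],\\
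\bD=\sum_{\la_0\le\la\le\Lambda}\la^{-1}\|\pa P_\la w\|_X^2 .
\end{gather*}
Since $w[t]$ is bounded in $\cH^{3/2}$, the frequencies above $\Lambda$ contribute $O(\Lambda^{-2})$ to $\|w[t]\|_{\cH^{1/2}}^2$. By Lemma \ref{lem-w}(b), they contribute $O(\Lambda^{-3/2})$ to $\mathcal D^2$. Hence
$$\bE\simeq\Lambda^{-1}+\|w[t]\|_{\cH^{1/2}}^2,\qquad\bD\lesssim\mathcal D^2\lesssim\bE+\bD .$$
Proposition \ref{prop-mor}, together with \eqref{coef}, \eqref{lowdiff} and \eqref{Fdiff}, gives
$$\bE'+\ep_1\kappa\bD\le C\kappa^2\bE+CL^{1/2}(\bE+\bD).$$
Take $\kappa$ to be a large multiple of $L^{1/2}$. Then $\bE'\le CL\bE$, and so
$$\|w[t]\|_{\cH^{1/2}}^2\lesssim\Lambda^{Ct}\big(\Lambda^{-1}+\|w[0]\|_{\cH^{1/2}}^2\big).$$
Choose $\Lambda\simeq\|w[0]\|_{\cH^{1/2}}^{-2}$, or let $\Lambda\to\infty$ if $w[0]=0$. We get $\|w[t]\|_{\cH^{1/2}}\lesssim\|w[0]\|_{\cH^{1/2}}^{1/2}$ for $t\le1/(2C)$. Finitely many iterations cover $[0,T]$.
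\end{proof}

\section{Norm Inflation}\label{sec-ill}

Let $\sigma=s-1\in(0,\frac12]$. In this section $c=c(u)=\sqrt{g(u)}$, and
$$\al(u)=\frac{pg+q}{4g}(u),\qquad\beta(u)=-\frac{g'}{4g}(u).$$
Fix $\bar u\in\bR$ and write $\bar c,\al,\beta$ for the values at $\bar u$. We assume that $(\al,\beta)\ne(0,0)$, and that $\al\ne0$ if $\sigma=\frac12$. For functions on $\bR$ put
$$[f]_\sigma^2=\iint\frac{|f(y)-f(y')|^2}{|y-y'|^{1+2\sigma}}\,dy\,dy' .$$

We need two standard facts. First, for radial functions supported in a fixed annulus, the Sobolev norms on $\bR^2$ are equivalent to those of the profile on $\bR$. Second, let $\phi\in C_c^\infty((-1,1))$ satisfy $0\le\phi\le1$ and $\phi=1$ near $0$. Then
\begin{equation}\label{plateau}
\phi_n(y)=\frac1n\sum_{j=n+1}^{2n}\phi(2^jy)
\end{equation}
has the same properties, and $\|\phi_n\|_{H^{1/2}(\bR)}=O(n^{-1/2})$ by almost orthogonality.

\subsection{The Model Problem}

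For $f\in C_c^\infty((-1,1))$ consider
\begin{equation}\label{model}
\pa_\tau\zeta=\al\zeta^2,\qquad\pa_\tau J=\beta\zeta J,\qquad\zeta(0,y)=f(y),\quad J(0,y)=1 .
\end{equation}
The solution exists as long as $\al\tau f<1$ on $\bR$. With $\Theta=\int_0^\tau\zeta\,d\tau'$, it is given by
$$\zeta=\frac f{1-\al\tau f},\qquad e^{\al\Theta}=\frac1{1-\al\tau f},\qquad J=e^{\beta\Theta}.$$
Define the profile $f_\tau$ by $f_\tau\big(\int_0^yJ(\tau,y')\,dy'\big)=\zeta(\tau,y)$.

\begin{lem}\label{lem-model}
For each $\eta>0$ there are $f$ and $\tau_*>0$ such that $\al\tau_*f<1$, $[f]_\sigma\le\eta$ and $[f_{\tau_*}]_\sigma\ge1/\eta$. If $\sigma=\frac12$, we can also arrange $\tau_*\le\eta$.
\end{lem}

\begin{proof}
Let $H=1/(|\al|\eta)$ if $\al\ne0$, and $H=1$ otherwise. Let $f^0=\pm H\phi_n$, with $n$ so large that $[f^0]_\sigma\le\eta/2$. On an open interval $I$ where $\phi_n=1$, the corresponding $\Theta$ is a function $\theta(\tau)$ of $\tau$ only. It tends to $\pm\infty$ as $\tau$ approaches the end of the interval of existence. If the sign $\pm$ is that of $\al$, this interval is $[0,\eta)$. Put $\Gamma=4\al+(1-2\sigma)\beta$.

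Suppose that $\Gamma\ne0$, and choose the sign of $\Gamma$. When $\sigma=\frac12$ this is the sign of $\al$. Fix $0\neq\psi\in C_c^\infty(I)$, and let $\psi_j$ be a multiple of $\psi(y)\cos(jy)$ with $[\psi_j]_\sigma=\eta/2$. Then $\|\psi_j\|_{L^\infty}\to0$, so the part of $[\psi_j]_\sigma^2$ coming from outside $I\times I$ tends to zero. For the data $f^j=f^0+\psi_j$ and fixed $\tau$, we have $\Theta\to\theta(\tau)$ uniformly on $I$, and
$$\zeta(\tau,y)-\zeta(\tau,y')=e^{\al\Theta(\tau,y)+\al\Theta(\tau,y')}\big(\psi_j(y)-\psi_j(y')\big),\qquad y,y'\in I .$$
Changing variables in the double integral, we get
$$\liminf_{j\to\infty}\,[f^j_\tau]_\sigma^2\ge\tfrac14\eta^2e^{\Gamma\theta(\tau)}.$$
Choose $\tau_*$ so that the right side exceeds $\eta^{-2}$, and then take $j$ large.

Suppose that $\Gamma=0$. Then $\sigma<\frac12$, $\al\ne0$ and $\beta=-2b\al$, where $b=2/(1-2\sigma)$. Choose the sign opposite to that of $\al$. By the Sobolev inequality,
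$$[f^0_\tau]_\sigma^b\gtrsim\int|\zeta|^bJ\,dy\ge|I|H^be^{-b\al\theta(\tau)},$$
which tends to infinity with $\tau$.
\end{proof}

\subsection{Short Radial Pulses}

\begin{prop}\label{prop-pulse}
Fix $r_0>0$, $f\in C_c^\infty((-1,1))$ and $\tau_*>0$ with $\al\tau_*f<1$. If $\sigma=\frac12$, assume $\bar c\tau_*\le r_0/4$. Let $A=\ep^{\sigma-1/2}$, and let $u$ solve \eqref{qlw} with data $\big(\bar u,Af((r-r_0)/\ep)\big)$. For small $\ep>0$ there is $t_\ep\le\tau_*/A$ such that $u-\bar u$ is smooth on $[0,t_\ep]$, and
$$\limsup_{\ep\to0}\|u_t(0)\|_{H^\sigma}\le C[f]_\sigma,\qquad\liminf_{\ep\to0}\|u_t(t_\ep)\|_{H^\sigma}\ge C^{-1}[f_{\tau_*}]_\sigma,$$
where $C$ depends only on $\sigma$ and $r_0$.
\end{prop}

\begin{proof}
The first bound follows by scaling. Note that $A\ge1$ and $\delta:=A\ep\to0$. Put
$$\tau_\pm(t)=A\int_0^t(1\pm\bar ct'/r_0)^{-1/2}\,dt',$$
and define $t_\ep$ by $\tau_-(t_\ep)=\tau_*$. Then $\tau_+\le\tau_-$, and for small $\ep$ we have $\tau_*/2\le At_\ep\le\tau_*$ and $\bar ct_\ep\le r_0/4$. By finite speed of propagation, $u=\bar u$ for $|r-r_0|\ge\ep+\bar ct$, and in particular for $|r-r_0|\ge r_0/2$.

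Let
$$L_\pm=\pt\pm c\pa_r,\qquad z_\pm=L_\mp u,\qquad\zeta_\pm=A^{-1}(r/r_0)^{1/2}z_\pm .$$
Let $r_\pm(t,y)$ be the characteristic of $L_\pm$ starting at $r_0+\ep y$, and let $J_\pm=\ep^{-1}\pa_yr_\pm$. Then
$$L_\pm z_\pm=\frac{c(z_--z_+)}{2r}+N\mp c'(u)z_\mp u_r,\qquad\pt\ln J_\pm=\beta(u)(z_\pm-z_\mp),$$
where $u_r=(z_--z_+)/(2c)$ and $N=\al(u)(z_+^2+z_-^2)+\frac{pg-q}{2g}z_+z_-$.

Assume, as a bootstrap hypothesis on an initial subinterval of $[0,t_\ep]$, that
\begin{equation}\label{boot}
|u-\bar u|\le1,\qquad|\zeta_\pm|\le1+\sup_{\tau\le\tau_*,\,y}|\zeta(\tau,y)| .
\end{equation}
Below, constants are independent of $\ep$. The weight $r^{1/2}$ cancels the term linear in $z_\pm$, so
\begin{equation}\label{char}
\begin{aligned}
L_\pm\zeta_\pm&=A(r_0/r)^{1/2}\al(u)\zeta_\pm^2+O(A|\zeta_\mp|),\\
\pt\ln J_\pm&=A(r_0/r)^{1/2}\beta(u)\zeta_\pm+O(A|\zeta_\mp|).
\end{aligned}
\end{equation}
Since $At\le\tau_*$, we get $J_\pm\simeq1$. The strip $\Sigma_\pm$ swept out by the curves $r_\pm(\cdot,y)$, $|y|\le1$, therefore has width $O(\ep)$. A characteristic of the other family spends time $O(\ep)$ in it.

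Let $e(t)$ be the supremum of $|\zeta_\pm(t,\cdot)|$ outside $\Sigma_\pm$, over both signs. Along any characteristic of $L_\pm$,
\begin{equation}\label{cross}
A\int_0^t|\zeta_\mp|\,dt'\lesssim\delta+A\int_0^te\,dt' .
\end{equation}
On the characteristics outside $\Sigma_\pm$, the function $\zeta_\pm$ vanishes initially. So \eqref{char} gives $e(t)\lesssim\delta+A\int_0^te\,dt'$, and hence $e=O(\delta)$. Thus the left side of \eqref{cross} is $O(\delta)$.

As $L_\pm u=z_\mp$, it follows that $u=\bar u+O(\delta)$, and then that $r_\pm(t,y)=r_0\pm\bar ct+O(\ep)$ for $|y|\le1$. Along these curves, \eqref{char} is therefore the system \eqref{model} in the time $\tau_\pm(t)$, up to errors whose time integrals are $O(\delta)$. The initial values of $\zeta_\pm$ are $f(y)+O(\ep)$. By Gronwall's inequality, for $|y|\le1$,
$$\zeta_\pm(t,r_\pm(t,y))=\zeta(\tau_\pm(t),y)+O(\delta),\qquad J_\pm(t,y)=J(\tau_\pm(t),y)+O(\delta).$$
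This improves \eqref{boot}. So the solution exists, and these estimates hold, up to time $t_\ep$.

At time $t_\ep$ the two strips are at distance $\simeq1/A\gg\ep$. Consequently, for each $x\in\bR$, the function
$$2A^{-1}(r/r_0)^{1/2}u_t=\zeta_++\zeta_-,$$
evaluated at $t=t_\ep$ and $r=r_-(t_\ep,0)+\ep x$, tends to $f_{\tau_*}(x)$. Since $A\ep^{1/2-\sigma}=1$, Fatou's lemma applied to $[\,\cdot\,]_\sigma$ gives the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ill}}

By a diagonal argument, it suffices to prove norm inflation for a dense subset of $\cO_s$. Let $(u_0,u_1)\in\cO_s$ be smooth, and choose $r_0>0$ so that $\bar u=u_0(r_0)$ satisfies the assumptions of this section. Take $\vartheta\in C_c^\infty((0,\infty))$ with $\vartheta=1$ near $r_0$. With $\phi_n$ from \eqref{plateau}, the data
$$\Big(u_0-\vartheta(r)\int_{r_0}^r\phi_n(y-r_0)u_0'(y)\,dy,\quad\big(1-\phi_n(r-r_0)\big)u_1\Big)$$
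converge to $(u_0,u_1)$ in $\cH^{3/2}$ and equal $(\bar u,0)$ near $r=r_0$. So we may assume that $(u_0,u_1)=(\bar u,0)$ for $|r-r_0|\le4d$, where $0<d\le r_0/8$.

Let $v$ be the smooth solution with these data. For some $0<t_0\le d/\bar c$, it exists on $[0,t_0]$ and equals $\bar u$ for $|r-r_0|\le3d$. Given $0<\eta<t_0$, take $f,\tau_*$ from Lemma \ref{lem-model}, and $u$ from Proposition \ref{prop-pulse} with $\ep$ small. Then $t_\ep\le\eta$, and $u-\bar u$ is supported in $|r-r_0|\le2d$. Hence $v+u-\bar u$ is a smooth solution on $[0,t_\ep]$. Its data are within $O(\eta)$ of $(u_0,u_1)$ in $\cH^s$, and its norm at time $t_\ep$ is at least $(C\eta)^{-1}-O(1)$. Letting $\eta\to0$ proves the first assertion.

For the second, let $\mathcal F_j\subset\cH^{3/2}$ be the set of data that have a solution on $[0,1/j]$ with $\|u[t]\|_{\cH^{3/2}}\le j$. If a sequence in $\mathcal F_j$ converges, then by Theorem \ref{thm-stab} and interpolation the solutions converge in $C([0,1/j];\cH^{5/4})$. The limit is a solution with the same bound, so $\mathcal F_j$ is closed. By norm inflation and uniqueness, $\mathcal F_j\cap\cO_{3/2}$ has empty interior. By Baire's theorem, $\cO_{3/2}\setminus\bigcup_j\mathcal F_j$ is a dense $G_\delta$ subset of $\cO_{3/2}$. \qed

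\end{document}
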